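\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,setspace}
\usepackage[T1]{fontenc}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{assume}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dz}{\delta_{\mathbf 0}}
\newcommand{\term}[1]{\textbf{\textit{#1}}}

\begin{document}

\title{Contagious Ambiguity in One Step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frick, Iijima, and Oyama (2026) show that, under ambiguity, an event that is almost certain under every prior may nowhere be common $\varepsilon$-belief, and that every secure action profile of a finite game is contagious. We prove both theorems in full generality without induction. Agents observe the same uniformly drawn number, except that two labels are swapped for one agent, and the swap is ambiguous. Every normal type then has a posterior under which all her opponents are non-normal. Each theorem follows directly from this fact. The proof also gives more: already first-order belief fails, two rounds of elimination suffice, and the priors can be arbitrarily close in total variation.
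\end{abstract}

\onehalfspacing

\section{Introduction}

Contagion arguments usually run along a chain of types. A rare type has a dominant action, a second type fears meeting the first, a third fears meeting the second, and an induction carries the action through the type space. \citet{FIO}, henceforth FIO, use such a chain to prove their two main theorems. The first says that the critical path theorem of \citet{KM} fails when agents share a set of priors. The second says that arbitrarily little payoff ambiguity can make any ``secure'' action profile the unique equilibrium.

In this paper, we prove both theorems without a chain. Under a single prior, only a small mass of types can think it likely that they face a rare type. Under a set of priors, different types can rely on different priors, so \emph{all} of them can be worried about the same rare type. We begin with an example.

\subsection{Illustrative Example}\label{sec:example}

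Take the investment game in FIO's introduction. Each of two players can stay out and receive $0$, or invest at cost $c\in(0,1)$. Investment returns $1$ if the other player also invests, and nothing otherwise. Give each player the types $0,1,\ldots,N$. Staying out is strictly dominant for type $0$, and all other types have the payoffs just described.

There are $N$ priors. Under $P^k$, a number $\omega$ is drawn uniformly from $\{0,\ldots,N\}$ and shown to both players, but on player 1's screen the labels $0$ and $k$ are swapped. For $N=3$, the resulting type profiles are
\[
\begin{array}{c|cccc}
 & \omega=0 & \omega=1 & \omega=2 & \omega=3\\ \hline
P^1 & \mathbf{(1,0)} & (0,1) & (2,2) & (3,3)\\
P^2 & \mathbf{(2,0)} & (1,1) & (0,2) & (3,3)\\
P^3 & \mathbf{(3,0)} & (1,1) & (2,2) & (0,3)
\end{array}
\]
Under each prior, someone has type $0$ with probability only $2/(N+1)$. A player's own type is uniform under each prior, so it gives her no reason to discard any of them. Now consider any type $k\geq1$ of either player. If the prior is $P^k$, her opponent has type $0$ and stays out. Her worst-case payoff from investing is therefore $-c$, and she stays out too. Hence nobody invests.

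\subsection{Overview of Results}

Section~\ref{sec:model} recalls the model. Section~\ref{sec:main} extends the example to any number of agents, any finite game, and every updating rule that FIO allow. This yields their Theorems 1 and 2. The complete proofs are in Appendices~\ref{app:CP}--\ref{app:contagion} and use only the definitions. Changing one weight in the construction also gives their sharper results for maximum-likelihood updating.

Section~\ref{sec:discussion} discusses two features of the construction. Its priors nearly agree on every event. It also has more priors than FIO's, which we show to be unavoidable in a one-step argument.

\subsection{Related Literature}

The model, the notion of security, and the two theorems are due to FIO, whose proofs are the only ones we know of. They use one prior per agent $i$, under which $t_i$ is uniform on $\{0,\ldots,N\}$ and each opponent has type $t_i-1$ modulo $N+1$. Their Theorem 1 follows by induction on the order of belief. For their Theorem 2, they introduce generalized belief operators, choose a belief threshold that depends on the game, and apply the characterization of common belief as the largest evident event.

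That apparatus could be replaced by a direct induction on types, as in FIO's introductory example and their treatment of Choquet preferences. The iteration itself, however, is built into their type space. There, $m$ applications of the belief operator to $\{1,\ldots,N\}^I$ leave $\{m+1,\ldots,N-m\}^I$, so the number of rounds is of order $1/\varepsilon$. We keep three of their ingredients: uniform marginals, which make the updating rule irrelevant; a single type $0$ with a dominant action; and the payoff comparison that security provides. Our contribution is the set of priors, which removes both the apparatus and the induction.

That conditioning can widen a range of probabilities, whatever is observed, is the dilation phenomenon studied by \citet{SW}. Relabeling messages to create ambiguity is familiar from single-receiver persuasion. See the ``synonyms'' of \citet{BLL} and especially \citet[Section 3.3]{Cheng21}, who permutes labels so that each of several messages induces the same set of posteriors. \citet{Cheng22} uses devices with equal message probabilities to make persuasion robust to the updating rule. We apply these ideas to agents' beliefs about each other. Finally, \citet{Ui} opens with an example in which ambiguity selects a safe action in two rounds. In that example, the signal that starts the argument has probability one half, so the perturbation is not small.

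\section{Setting}\label{sec:model}

All definitions in this section are FIO's.

\subsection{Type Space and Belief Updating}

The set $I$ of agents is finite, with $|I|\geq2$. A \term{type space} $(T,\cP)$ consists of a product $T=\prod_{i\in I}T_i$ of countable sets and a compact set of priors $\cP\subseteq\Delta(T)$. Every type must have positive probability $P(t_i):=P(\{t_i\}\times T_{-i})$ under every $P\in\cP$. An \term{updating rule} gives each type $t_i$ a set of posteriors $\cP_{t_i}\subseteq\Delta(T_{-i})$.

\begin{assume}\label{asp}
Each $\cP_{t_i}$ is non-empty and closed. Moreover:
\begin{enumerate}
\item[(i)] each element of $\cP_{t_i}$ equals $P(\cdot\mid t_i)$ for some $P\in\cP$;
\item[(ii)] if $P,P'\in\cP$ have the same marginal on $T_i$, then $P(\cdot\mid t_i)\in\cP_{t_i}$ if and only if $P'(\cdot\mid t_i)\in\cP_{t_i}$.
\end{enumerate}
\end{assume}

For instance, \term{full Bayesian updating} conditions all priors on $t_i$, while \term{maximum-likelihood updating} conditions only those that maximize $P(t_i)$.

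\subsection{Common Belief}

For a product event $E=\prod_i E_i$ and $p\in(0,1)$, let
\[
B_i^p(E)=\{t_i\in E_i: P_i(E_{-i})\geq p\text{ for all }P_i\in\cP_{t_i}\},\qquad B^p(E)=\prod_{i\in I}B_i^p(E).
\]
The event that $E$ is \term{common $p$-belief} is $C^p(E)=\bigcap_{m\geq0}(B^p)^m(E)$. This notion goes back to \citet{MS} for one prior and to \citet{Ganguli} for several. We use only the inclusion $C^p(E)\subseteq B^p(E)$.

\subsection{Ambiguous Incomplete-Information Games}

An incomplete-information game adds to a type space finite action sets $A_i$ and bounded payoffs $v_i:A\times T\to\mathbb R$, where $A=\prod_iA_i$. Against strategies $\sigma_j:T_j\to\Delta(A_j)$, $j\neq i$, type $t_i$ values action $a_i$ at
\[
V_i(a_i,\sigma_{-i},t_i)=\min_{P_i\in\cP_{t_i}}\sum_{t_{-i}}P_i(t_{-i})\,v_i(a_i,\sigma_{-i}(t_{-i}),t_i,t_{-i}).
\]
The value of a mixed action is the corresponding average of these numbers. In an \term{equilibrium}, every type chooses a mixed action of maximal value.

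Let $G=(A,u)$ be a finite complete-information game. Type $t_i$ is \term{normal} if $v_i(\cdot,t_i,t_{-i})=u_i$ for all $t_{-i}$. The incomplete-information game is an \term{$\varepsilon$-elaboration} of $G$ if, under each prior, all agents are normal with probability at least $1-\varepsilon$.

\section{Main Results}\label{sec:main}

\subsection{Failure of the Critical Path Theorem}\label{sec:CP}

With one prior and a fixed $p<1/|I|$, an almost certain event is almost certainly common $p$-belief \citep{KM}. FIO's Theorem 1 shows that nothing of this survives with several priors. We prove it with the stronger conclusion that $B^\varepsilon(E)$, and not only $C^\varepsilon(E)$, is empty.

\begin{thm}\label{thm:CP}
For each $\varepsilon\in(0,1)$, there exist a finite type space $(T,\cP)$ and a product event $E$ with two properties. All priors give $E$ the same probability, which is at least $1-\varepsilon$. Under every updating rule satisfying Assumption~\ref{asp}, $B^\varepsilon(E)=C^\varepsilon(E)=\emptyset$.
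\end{thm}

The proof (Appendix~\ref{app:CP}) uses one prior $P^{i,k}$ for each agent $i$ and label $k\geq1$. Under $P^{i,k}$, all agents observe the same uniform draw from $\{0,\ldots,N\}$, with $0$ and $k$ swapped for agent $i$. The event $E$ is that nobody has type $0$. As in the example, every nonzero type has among her posteriors the point mass $\dz$ on all opponents having type $0$.

\subsection{Secure Actions and Contagion}

An action profile $a^*$ of $G$ is \term{secure} if
\begin{equation}\label{eq:secure}
u_i(a_i,a^*_{-i})<\min_{a_{-i}\in A_{-i}}u_i(a_i^*,a_{-i})\qquad\text{for all }i\in I\text{ and }a_i\neq a_i^*.
\end{equation}
Such a profile is in particular a strict Nash equilibrium. A Nash equilibrium $a^*$ is \term{contagious} if, for each $\varepsilon>0$, some $\varepsilon$-elaboration of $G$ has exactly one equilibrium, and in it all types of each agent $i$ play $a_i^*$. The next result is FIO's Theorem 2.

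\begin{thm}\label{thm:contagion}
In every finite game $G$, and under every updating rule satisfying Assumption~\ref{asp}, secure action profiles are contagious.
\end{thm}

The proof (Appendix~\ref{app:contagion}) makes $a_i^*$ dominant for type $0$. For any other type, the posterior $\dz$ caps the value of a deviation at the left side of (\ref{eq:secure}), while $a_i^*$ guarantees the right side.

\begin{rem}\label{rem:variants}
FIO also record three strengthenings of these theorems: to generalized belief operators, to a weaker form of Assumption~\ref{asp}(ii), and to iterated dominance in place of equilibrium. The same proof covers all three (Appendix~\ref{app:variants}).
\end{rem}

\subsection{Role of Belief Updating}

Define $\overline B^p$ and $\overline C^p$ like $B^p$ and $C^p$, with ``for some $P_i$'' in place of ``for all $P_i$.'' FIO call $\overline C^p$ \term{common $p$-justifiability}. The following result combines their Propositions 1(2) and 2, which they prove by a second induction on an infinite type space.

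\begin{prop}\label{prop:ML}
Suppose agents use maximum-likelihood updating.
\begin{enumerate}
\item The type space and event in Theorem~\ref{thm:CP} can be chosen so that $\overline B^\varepsilon(E)=\overline C^\varepsilon(E)=\emptyset$.
\item In every finite game, all strict Nash equilibria are contagious.
\end{enumerate}
\end{prop}

It suffices to double the weight of the draw $0$ (Appendix~\ref{app:ML}). Then $\dz$ becomes the \emph{only} posterior of each nonzero type.

\section{Discussion}\label{sec:discussion}

\subsection{Distance between Priors}

The priors in FIO's proof of Theorem 1 have disjoint supports, and their Remark 1 stresses the role of large prior ambiguity about payoff-irrelevant events. In our construction, $P^{i,k}$ and $P^{j,l}$ turn the draw into the same type profile unless it lies in $\{0,k,l\}$. Hence
\[
|P(F)-P'(F)|\leq\frac{3}{N+1}\qquad\text{for all }P,P'\in\cP\text{ and all }F\subseteq T.
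\]
Taking $N+1\geq3/\varepsilon$ shows that Theorems~\ref{thm:CP} and \ref{thm:contagion} hold even if the priors must agree to within $\varepsilon$ on every event. This is consistent with FIO's Proposition E.2, which restores a critical path bound when likelihood ratios between priors are bounded. Our priors have different supports, so their likelihood ratios are unbounded. Thus, closeness in likelihood ratios cannot be replaced there by closeness in total variation.

\subsection{Number of Priors}

FIO use $|I|$ priors and order $1/\varepsilon$ rounds. We use the same types and one round, but order $|I|/\varepsilon$ priors. For fixed $I$, no one-step construction that covers maximum-likelihood updating can improve on this order.

\begin{prop}\label{prop:number}
Let $\varepsilon\in(0,1)$, and let $E$ be a product event with $P(E)\geq1-\varepsilon$ for all $P\in\cP$. If $B^\varepsilon(E)=\emptyset$ under maximum-likelihood updating, then $|\cP|\geq(1-\varepsilon)^2/\varepsilon$.
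\end{prop}

\section{Concluding Remarks}

As stated, FIO's two theorems need only interim ambiguity about whether one's opponents are normal. Their chain remains of independent economic interest, since it shows that contagion also occurs when most types are sure that their opponents are normal. We have not revisited their extensions to other ambiguity preferences or to ex-ante equilibrium.

\appendix
\bigskip
\noindent{\Large\bf Appendix}

\section{Proofs for Section~\ref{sec:main}}

\subsection{Proof of Theorem~\ref{thm:CP}}\label{app:CP}

Choose an integer $N$ with $N+1\geq2/\varepsilon$. Let $T_i=\{0,\ldots,N\}$ and $E_i=\{1,\ldots,N\}$. For $i\in I$ and $k\in E_i$, let $P^{i,k}$ be the distribution of the profile
\begin{equation}\label{eq:swap}
t_i=\tau_k(\omega),\qquad t_j=\omega\quad\text{for all }j\neq i,
\end{equation}
where $\omega$ is uniform on $\{0,\ldots,N\}$ and $\tau_k$ is the transposition of $0$ and $k$. Let $\cP$ be the finite set of these priors. All their marginals are uniform, so $(T,\cP)$ is a type space. Under $P^{i,k}$, someone has type $0$ exactly when $\omega\in\{0,k\}$. Thus $P(E)=1-\frac{2}{N+1}\geq1-\varepsilon$ for every $P\in\cP$.

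By non-emptiness and Assumption~\ref{asp}(i), $\cP_{t_i}$ contains the update of some prior. As the marginals agree, (ii) shows that it contains the update of every prior. Under $P^{i,k}$, the event $t_i=k$ is the event $\omega=0$, so $P^{i,k}(\cdot\mid t_i=k)=\dz$. Therefore
\begin{equation}\label{eq:key}
\dz\in\cP_{t_i}\qquad\text{for all }i\in I\text{ and }t_i\in E_i.
\end{equation}
Since $\dz(E_{-i})=0<\varepsilon$, we get $C^\varepsilon(E)\subseteq B^\varepsilon(E)=\emptyset$. \qed

\subsection{Proof of Theorem~\ref{thm:contagion}}\label{app:contagion}

Let $a^*$ be secure. We may assume $\varepsilon<1$. On the type space above, set $v_i(a,t)=u_i(a)$ if $t_i\neq0$, and $v_i(a,t)=\mathbf 1_{a_i=a_i^*}$ if $t_i=0$. All agents are normal on $E$, so this is an $\varepsilon$-elaboration. Action $a_i^*$ is strictly dominant for type $0$ of agent $i$.

Let $\sigma$ be any strategy profile in which type $0$ of each agent $j$ plays $a_j^*$. For $t_i\neq0$ and $a_i\neq a_i^*$, (\ref{eq:key}) and (\ref{eq:secure}) give
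\begin{equation}\label{eq:compare}
V_i(a_i,\sigma_{-i},t_i)\;\leq\;u_i(a_i,a^*_{-i})\;<\;\min_{a_{-i}}u_i(a_i^*,a_{-i})\;\leq\;V_i(a_i^*,\sigma_{-i},t_i).
\end{equation}
So against any such $\sigma$, every type of every agent $i$ has the unique best response $a_i^*$. Every equilibrium is such a $\sigma$, and so is the profile that always plays $a^*$. Hence this profile is an equilibrium, and there is no other. \qed

\subsection{Proof of Proposition~\ref{prop:ML}}\label{app:ML}

Choose $N$ with $N+2\geq3/\varepsilon$. Define $T$, $E$, and the priors as in (\ref{eq:swap}), but let $\omega$ equal $0$ with probability $\frac{2}{N+2}$ and each other value with probability $\frac1{N+2}$. Then $P(E)=1-\frac3{N+2}\geq1-\varepsilon$ for every prior.

Fix $i$ and $k\geq1$. Under $P^{i,k}$, the event $t_i=k$ is the event $\omega=0$. Under $P^{j,l}$ with $(j,l)\neq(i,k)$, it is the event $\omega=k$, which is half as likely. So type $k$ of agent $i$ has the single posterior $\dz$, and the first part follows.

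For the second part, let $a^*$ be a strict Nash equilibrium, and take $v$ and $\sigma$ as in Appendix~\ref{app:contagion}. For $t_i\neq0$ and $a_i\neq a_i^*$,
\[
V_i(a_i,\sigma_{-i},t_i)=u_i(a_i,a^*_{-i})<u_i(a^*)=V_i(a_i^*,\sigma_{-i},t_i).
\]
This replaces (\ref{eq:compare}), and the rest of that proof is unchanged. \qed

\subsection{Details for Remark~\ref{rem:variants}}\label{app:variants}

\textbf{Generalized operators.} FIO's Theorem B.1 concerns monotone functions $f_i:2^{I\setminus\{i\}}\to\mathbb R$ with $f_i(\emptyset)<0$. It replaces $B_i^p(E)$ by the set of $t_i\in E_i$ for which $f_i(\{j\neq i:t_j\in E_j\})$ has non-negative expectation under all posteriors. It asserts that, on one type space and for all such functions, no type of any agent survives iteration of this operator. Under $\dz$, the expectation is $f_i(\emptyset)<0$. By (\ref{eq:key}), no type survives the first round.

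\medskip
\noindent\textbf{Weaker assumption.} Suppose only that some non-empty subset of $\cP_{t_i}$ satisfies Assumption~\ref{asp}(ii). The derivation of (\ref{eq:key}) applies to that subset, so (\ref{eq:key}) still holds.

\medskip
\noindent\textbf{Iterated dominance.} The first round of elimination leaves only $a_i^*$ for type $0$. Inequality (\ref{eq:compare}) holds against all remaining strategies, so the second round leaves only $a_i^*$ for every other type.

\section{Proofs for Section~\ref{sec:discussion}}

\subsection{Proof of Proposition~\ref{prop:number}}

We may assume that $\cP$ is finite. Fix $P\in\cP$ and an agent $i$ with $B_i^\varepsilon(E)=\emptyset$. For each $t_i\in E_i$, some prior $Q$ that maximizes the probability of $t_i$ has $Q(E_{-i}\mid t_i)<\varepsilon$. Hence
\[
(1-\varepsilon)P(t_i)\leq(1-\varepsilon)Q(t_i)\leq Q\bigl((\{t_i\}\times T_{-i})\setminus E\bigr)\leq\sum_{P'\in\cP}P'\bigl((\{t_i\}\times T_{-i})\setminus E\bigr).
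\]
Summing over $t_i\in E_i$ gives $(1-\varepsilon)^2\leq\sum_{P'\in\cP}P'(T\setminus E)\leq\varepsilon|\cP|$. \qed

\singlespacing
\end{document}
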